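\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aut}{\mathsf{Aut}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\NS}{NS}

\title[A short proof of the Bayraktar--Cantat theorem]{A short proof of the Bayraktar--Cantat theorem on indeterminacy loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bayraktar and Cantat showed that a birational transformation $f$ of a smooth projective variety $M$ of Picard number $1$ is an automorphism as soon as $\dim\Ind(f)+\dim\Ind(f^{-1})<\dim M-2$. We derive this theorem, over any field, from two applications of Krull's principal ideal theorem.
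\end{abstract}

\maketitle

\section{Introduction}

\subsection{Small indeterminacy loci}
Let $f\colon M\dashrightarrow N$ be a birational map between smooth projective varieties. The points at which $f$ fails to be regular form a closed set $\Ind(f)$ of codimension at least $2$, the indeterminacy locus. This note gives a short proof of the following result \cite[Theorem 1.1]{BC}.

\begin{thm}[Bayraktar--Cantat]\label{thm:main}
Consider a birational transformation $f$ of a smooth connected projective variety $M$ over an arbitrary field $\kk$. If
\begin{itemize}
\item[(i)] $M$ has Picard number $1$, and
\item[(ii)] $\dim\Ind(f)+\dim\Ind(f^{-1})<\dim M-2$,
\end{itemize}
then $f$ is an automorphism.
\end{thm}

The original proof, modelled on an argument of Sibony \cite{Sibony}, has two stages. The first one uses Bertini's theorem and counts intersection points of generic linear sections with transforms of such sections. This yields $\deg(f)^l=\deg(f^{-1})^{\dim M-l}$ for two values of $l$, so that both degrees equal $1$. The second one is a lemma of Matsusaka--Mumford type \cite{MaMu}, which passes from degree $1$ to regularity.

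Neither stage is needed here. We estimate instead the dimension of the total transform $T_x$ of a point $x$: if $f$ is not a morphism, then for some $x$
\begin{equation}\label{eq:two}
\dim M-1-\dim\Ind(f)\;\leq\;\dim T_x\;\leq\;\dim\Ind(f^{-1})+1,
\end{equation}
which is incompatible with (ii). Each inequality comes from the poles of a single rational function. No degree is computed and no generic choice is made.

The main application in \cite{BC} concerns blow-ups; for completeness we deduce it in \S\ref{par:cor}.

\begin{cor}[Bayraktar--Cantat]\label{cor:main}
Over an algebraically closed field, let $M$ be a smooth connected projective variety of Picard number $1$, and let $\pi\colon X\to M$ be a composition of blow-ups whose centers are smooth of dimension $\leq r$, where $2r+2<\dim M$. Then $\pi\,\Aut(X)\,\pi^{-1}\subset\Aut(M)$, and $\Aut(X)$ has finitely many connected components.
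\end{cor}

\begin{rem}
The ingredients of our proof are classical. The left inequality in \eqref{eq:two} is a weak form of van der Waerden's purity theorem, and the proof given below adapts the usual one (see \cite[Chapter II, \S 4.4]{Sha} or \cite[1.40]{Debarre}). The right inequality is a variation on the fact that a non-constant morphism from a variety of Picard number $1$ to a projective space contracts no curve. A dimension count on the graph is also the source of the inequality between the dimensions of the flipping and flipped loci of a flip \cite[Lemma 5-1-17]{KMM}. What we add is the observation that the two estimates together give Theorem~\ref{thm:main}; we have not seen this argument elsewhere.
\end{rem}

\begin{rem}
For blow-ups of the complex projective space as in Corollary~\ref{cor:main}, Bayraktar \cite{Bay} had shown that automorphisms have zero entropy, by means of nef classes and dynamical degrees. Truong \cite{Truong} used non-vanishing conditions on powers of nef classes to treat other manifolds and larger centers. These arguments start from an automorphism of a blow-up, whereas Theorem~\ref{thm:main} concerns arbitrary birational transformations.
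\end{rem}

\section{Dimensions of total transforms}

Throughout this section, $f\colon M\dashrightarrow N$ is a birational map between smooth connected projective varieties of dimension $n\geq 1$ over $\kk$ (for $n=0$ there is nothing to prove). Points are closed points, and a function is called constant if it is algebraic over $\kk$. The Picard number of $N$ is the rank of the group $\NS(N)$ of divisors defined over $\kk$ modulo numerical equivalence; it equals $1$ whenever the geometric Picard number does. We set $\dim\emptyset=-1$. The convention $\dim\emptyset=-\infty$ gives the same theorem, since in both cases (ii) holds as soon as one of the two loci is empty.

\subsection{Poles and the graph}
For a rational function $u$, let $\Pol(u)$ be the set of points at which $u$ is not regular. We use three textbook facts.
\begin{itemize}
\item[(a)] On a smooth variety, $\Pol(u)$ is locally defined by one equation, because the local rings are factorial. It is non-empty if the variety is projective and $u$ is not constant.
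\item[(b)] (Krull) In an irreducible variety $Z$, a non-empty closed subset which is locally defined by one equation has dimension at least $\dim Z-1$.
\item[(c)] A morphism $Z\to Y$ of non-empty algebraic sets has a fiber of dimension at least $\dim Z-\dim Y$.
\end{itemize}

Let $\Gamma\subset M\times N$ be the closure of the graph of $f$. It is irreducible of dimension $n$, and its projections $p\colon\Gamma\to M$ and $q\colon\Gamma\to N$ are onto. One has $q=f\circ p$ above $M\setminus\Ind(f)$, and $p=f^{-1}\circ q$ above $N\setminus\Ind(f^{-1})$. The total transform of a point $x\in M$ is the closed set
\[
T_x=q(p^{-1}(x))\subset N.
\]
It has the same dimension as $p^{-1}(x)$, since the projection $\{x\}\times N\to N$ is finite.

\subsection{The lower bound}

\begin{lem}\label{lem:low}
If $f$ is not a morphism, then $\dim T_x\geq n-1-\dim\Ind(f)$ for some $x\in M$.
\end{lem}

\begin{proof}
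Pick $z\in\Gamma$ with $p(z)\in\Ind(f)$, and an affine open neighborhood $V$ of $q(z)$. Since $f$ is not regular at $p(z)$, one of the coordinate functions $v$ of $V$ is such that $v\circ f$ is not regular at $p(z)$. The set
\[
E=\{\,w\in q^{-1}(V)\ :\ p(w)\in\Pol(v\circ f)\,\}
\]
contains $z$, so $\dim E\geq n-1$ by (a) and (b).

Let $w\in E$. If $f$ were regular at $p(w)$, it would map this point to $q(w)\in V$, and $v\circ f$ would be regular at $p(w)$. Hence $p$ maps $E$ into $\Ind(f)$, and (c) provides a fiber of $p$ of dimension at least $n-1-\dim\Ind(f)$.
\end{proof}

\subsection{The upper bound}
If $N$ has Picard number $1$, every non-empty hypersurface of $N$ is numerically a positive multiple of a hyperplane section, and therefore meets every closed curve of $N$. This is our only use of hypothesis (i).

\begin{lem}\label{lem:up}
If $N$ has Picard number $1$, then $\dim T_x\leq\dim\Ind(f^{-1})+1$ for every $x\in M$.
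\end{lem}

\begin{proof}
Let $T$ be an irreducible component of $T_x$; we may assume $\dim T\geq 1$. Pick a non-constant rational function $u$ on $M$ which is regular at $x$. By (a),
\[
D=\Pol(u\circ f^{-1})
\]
is a non-empty hypersurface of $N$. Thus $D$ meets $T$, and $\dim(T\cap D)\geq\dim T-1$ by (b).

Let $y\in T\cap D$. If $f^{-1}$ were regular at $y$, it would map this point to $x$, and $u\circ f^{-1}$ would be regular at $y$. Hence $T\cap D\subset\Ind(f^{-1})$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{par:conclusion}
Take $N=M$. If $f$ is not a morphism, Lemmas~\ref{lem:low} and \ref{lem:up} give
\[
n-1-\dim\Ind(f)\leq\dim\Ind(f^{-1})+1,
\]
contrary to (ii). So $f$ is a morphism. The hypotheses are symmetric in $f$ and $f^{-1}$, so $f^{-1}$ is a morphism too. \qed

\begin{rem}
The equality $N=M$ played no role. Any birational map $M\dashrightarrow N$ satisfying (ii) is a morphism if $N$ has Picard number $1$, and an isomorphism if both varieties do.

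Both lemmas are sharp. The projection $f$ of a smooth quadric of dimension $n\geq2$ from a rational point $x$ on it is a birational map to $\PP^n$ with $\Ind(f)=\{x\}$. Here $T_x$ is a hyperplane, and $\Ind(f^{-1})$ is a quadric of dimension $n-2$.
\end{rem}

\subsection{Proof of Corollary \ref{cor:main}}\label{par:cor}
The first assertion is obtained as in \cite{BC}. The morphism $\pi$ is an isomorphism above the complement of a closed set $B\subset M$ of dimension at most $r$. For $h\in\Aut(X)$, the map $f=\pi h\pi^{-1}$ and its inverse are regular outside $B$. Since $2r<\dim M-2$, Theorem~\ref{thm:main} gives $f\in\Aut(M)$.

From $\pi h=f\pi$ we see that $h$ permutes the finitely many prime divisors contracted by $\pi$, and fixes the pull-back of the ample generator of $\NS(M)$. These classes span $\NS(X)\otimes\Q$, so $\Aut(X)$ acts on $\NS(X)$ through a finite group. Summing an ample class over its orbit, we get an ample divisor $A$ whose numerical class is invariant. For the polarization $\mathrm{pr}_1^*A+\mathrm{pr}_2^*A$ of $X\times X$, the graphs of all automorphisms then have the same Hilbert polynomial, namely $j\mapsto\chi(X,\mathcal{O}_X(2jA))$. By \cite{Gro}, $\Aut(X)$ is open in the Hilbert scheme of $X\times X$, and the part of that scheme with a given Hilbert polynomial is projective. So $\Aut(X)$ is of finite type, and has finitely many components. \qed

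\section{Varieties of higher Picard number}

In \cite[\S 2]{BC}, hypothesis (i) is relaxed to the existence of an ample line bundle $L$ such that $f^*L$ is a positive power of $L$. The same dimension count covers this case, and proportionality is not needed. (We do not treat the analogue for compact K\"ahler manifolds stated there.) For a divisor $H$, we denote by $f^*H$ the closure of its pull-back to the domain of $f$.

\begin{thm}
Theorem~\ref{thm:main} remains true when {\rm(i)} is replaced by the existence of an ample divisor $H$ on $M$ such that $f^*H$ is ample.
\end{thm}

\begin{proof}
We may take $H$ very ample. Put $g=f^{-1}$, and let $T$ be a positive-dimensional component of the total transform of a point $x$ under $g$. Choose $H'\in|H|$ not passing through $x$, and let $D$ be the support of the effective ample divisor $f^*H'$. Then $D$ meets $T$, and $T\cap D\subset\Ind(f)$ because $f$ maps $T\setminus\Ind(f)$ to $x$. By (b), the conclusion of Lemma~\ref{lem:up} holds for $g$. As in \S\ref{par:conclusion}, it follows that $g$ is a morphism.

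Since $g$ is onto, $g^*$ is injective, hence bijective, on the finite-dimensional space $\NS(M)\otimes\Q$. The ample class of $H$ is therefore a pull-back by $g$, so $g$ contracts no curve. The total transforms of points under $f$ are the fibers of $g$, so they are finite. Since $\dim\Ind(f)\leq n-2$, Lemma~\ref{lem:low} shows that $f$ is a morphism.
\end{proof}

\end{document}
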